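\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{defi}[teor]{Definition}
\theoremstyle{remark}
\newtheorem{osse}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ve}{\mathbf v}
\newcommand{\n}{\mathbf n}
\newcommand{\ba}{\mathbf a}
\newcommand{\xe}{\boldsymbol\xi}
\newcommand{\St}{\mathbb S}
\newcommand{\Hs}{\mathbf H_\sigma}
\newcommand{\Vs}{\mathbf V_\sigma}
\newcommand{\un}{\underline}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A non-isothermal Navier--Stokes/Allen--Cahn model]{Weak solutions and sharp interface limit of a non-isothermal Navier--Stokes/Allen--Cahn model: a short proof}
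\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Abels, Marveggio and Poiatti on global entropic weak solutions to a non-isothermal Navier--Stokes/Allen--Cahn system. Four nested approximations are replaced by one time discretization, each step of which consists of a linear problem and a scalar elliptic equation. Positivity of the temperature is obtained for every interface width and every nonzero initial temperature. The same lemmas give the conditional sharp interface limit, with no assumption on the convergence of the heat content and with an explicit entropy production on the interface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a smooth bounded domain. Abels, Marveggio and Poiatti \cite{AMP} describe a heat-conducting two-phase flow in $\Omega$ by a velocity $\ve$, a pressure $p$, a phase field $\ph$ and a temperature $\theta$ solving
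\begin{align}
\partial_t\ve+\dv(\ve\otimes\ve)+\nabla p&=\dv(\St-\eps\nabla\ph\otimes\nabla\ph),\qquad \dv\ve=0,\label{NS}\\
D_t\ph&=\Delta\ph-\eps^{-2}W'(\ph)+\eps^{-1}\ell(\theta),\label{AC}\\
D_tQ(\theta)+\ell(\theta)D_t\ph&=\dv(\kappa(\theta)\nabla\theta)+\St:\nabla\ve+\eps|D_t\ph|^2.\label{heat}
\end{align}
Here $D_t=\partial_t+\ve\cdot\nabla$, $W(s)=\frac14(1-s^2)^2$, and $\St=2\nu(\theta)D\ve$ with $D\ve=\frac12(\nabla\ve+\nabla\ve^{\mathsf T})$. The number $\eps>0$ is the interface width, and $Q,\kappa,\nu,\ell$ are the heat content, conductivity, viscosity and latent heat. On $\partial\Omega$ one imposes complete slip for $\ve$ and homogeneous Neumann conditions for $\ph$ and $\theta$.

Our main subject is the central result of \cite{AMP}, Theorem~4.5 there: for bounded $\ell$, global weak solutions exist, with \eqref{heat} replaced by an energy inequality and an entropy inequality. Its proof passes through four successive limits. They remove a Galerkin projection; a Cahn--Hilliard term and a cutoff; regularizations of $\ell$, $Q$ and $\kappa$; and a mollified convection with artificial heat diffusion. Positivity of $\theta$ is shown by contradiction, using Egorov's theorem, and separation from zero by a De Giorgi iteration. We know of no other proof. Related existence results, for different systems, are in \cite{ERS,LRS,BF}.

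Our proof has one limit, and rests on three observations.
\begin{enumerate}[leftmargin=*]
\item Since $\ell$ is bounded, $W'$ can be truncated. The reaction terms in \eqref{AC} then form a bounded source, which may be taken from the previous time step. The step for $(\ve,p,\ph)$ becomes \emph{linear}, and its estimates need no information on $\theta$.
\item Completing the square, $\eps|D_t\ph|^2-\ell(\theta)D_t\ph\ge-\ell(\theta)^2/(4\eps)\ge-c_\eps Q(\theta)$. So the infimum and the integral of $Q(\theta)$ decay at most exponentially, and $\ell,Q,\kappa$ need no regularization.
\item Integrating $\log\theta$ against the weight $Q(\theta)$ turns a lower bound for $\int_\Omega Q(\theta)$ into a bound for $\log\theta$; see \eqref{logtrick}. This gives positivity in the limit.
\end{enumerate}

Several ingredients are known. Entropic solutions with positive discrete temperatures were constructed by time discretization in \cite{RR}. Completing the square to bound the temperature from below appears in \cite{FPR,RR,LRS}. Lagging $\nabla\ph$ in both coupling terms is a device used in \cite{ADG}. That implicit Euler schemes yield local energy inequalities for the Navier--Stokes equations is shown in \cite{BS,BFS}, and the pressure is treated as in \cite{BFM}. The maximum principle for $\ph$ and the gradient bounds for $\theta$ are those of \cite{AMP}. All of these are proved below; no result of \cite{AMP} is used.

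In a second part we revisit the limit $\eps\to0$ \cite[Theorem 4.12]{AMP}, under an energy convergence hypothesis of the type introduced in \cite{LSt}. The entropy inequality itself makes the temperature compact, as in the Navier--Stokes--Fourier theory \cite{FN}, and this removes one hypothesis of \cite{AMP}. For the interface we use the tilt-excess argument of \cite{LM,LS,FLS}, with a single vector field. It also identifies the entropy production on the interface. One side assertion of \cite[Theorem 4.12]{AMP} is not recovered; see Remark~\ref{rem:BV}. The local theory of strong solutions in \cite{AMP} is independent of all this, and we do not discuss it.

\medskip
\paragraph{\bf Outline.} Section~\ref{sec:bal} records the balance laws and corrects three misprints in \cite{AMP}. Section~\ref{sec:not} fixes notation, and Section~\ref{sec:main} states the results. Existence is proved in Section~\ref{sec:ex}, and the limit $\eps\to0$ is taken in Section~\ref{sec:sharp}. Two elementary lemmas are in Appendix~\ref{app}.

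\section{Balances of total energy and entropy}\label{sec:bal}

Put
\[
K(s)=\int_0^s\kappa,\qquad \Lambda(s)=\int_0^s\frac{Q'}{\ell},\qquad h(s)=\int_1^s\frac\kappa\ell,\qquad E=\frac12|\ve|^2+\frac\eps2|\nabla\ph|^2+\frac1\eps W(\ph)+Q(\theta).
\]
For a smooth solution, multiply \eqref{NS} by $\ve$ and \eqref{AC} by $\eps D_t\ph$, and add \eqref{heat}. This gives
\begin{equation}\label{flux}
\partial_tE+\dv\mathbf F=\Delta K(\theta),\qquad \mathbf F:=(E+p)\ve-\St\ve-\eps\,\partial_t\ph\,\nabla\ph .
\end{equation}
Division of \eqref{heat} by $\ell(\theta)$ gives
\begin{equation}\label{prod}
D_t(\Lambda(\theta)+\ph)-\Delta h(\theta)=\mathcal P:=\frac{\ell'\kappa}{\ell^2}(\theta)|\nabla\theta|^2+\frac{2\nu(\theta)|D\ve|^2+\eps|D_t\ph|^2}{\ell(\theta)} .
\end{equation}

\begin{osse}\label{rem:misprints}
We read \cite{AMP} with the following corrections.
\begin{enumerate}[label=(\roman*),leftmargin=*]
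\item The viscous heating is printed there as $\nu|\nabla\ve+\nabla\ve^{\mathsf T}|^2$. With the Frobenius norm this is twice $\St:\nabla\ve$.
\item The pressure in the weak momentum balance has the sign opposite to that in the strong form.
\item The last term of $\mathbf F$ is missing from the localized energy inequality.
\end{enumerate}
These corrections are forced by the equations. For smooth fields solving \eqref{NS}--\eqref{AC}, the entropy inequality is \eqref{heat} with ``$\ge$''. With doubled heating it gives $\frac{\mathrm d}{\mathrm dt}\int_\Omega E\ge\int_\Omega\St:\nabla\ve$, which contradicts the energy inequality unless $D\ve\equiv0$. Once (i) and (ii) are corrected, the omission (iii) would give $\dv(\partial_t\ph\nabla\ph)\le0$, and hence the spurious constraint $\dv(\partial_t\ph\nabla\ph)\equiv0$.
\end{osse}

\section{Notation and functional setting}\label{sec:not}

\begin{enumerate}[label=\textnormal{(N\arabic*)},leftmargin=*]
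\item \textbf{Spaces.} We write $\Omega_T=\Omega\times(0,T)$, $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and $L^sX$, $W^{1,s}X$ for Bochner spaces on $(0,T)$. Unless a measure is displayed, $\int$ and $\iint$ are Lebesgue integrals over $\Omega$ and $\Omega_T$. The space $\Hs$ consists of the solenoidal $L^2$ fields tangent to $\partial\Omega$, and $\Vs=\Hs\cap H^1$. Functions in $H^2_N\subset H^2$ have zero normal derivative.

\item \textbf{The energy space.} Let $\mathcal E=L^\infty L^2\cap L^2H^1$. By interpolation,
\[
\mathcal E\hookrightarrow L^{10/3}(\Omega_T)\cap L^4L^3\cap L^2L^6 .
\]
A bounded sequence in $\mathcal E$ that converges in $L^2(\Omega_T)$ also converges in $L^3(\Omega_T)$ and in $L^4L^2$.

\item \textbf{Test functions.} Let $\mathcal X$ be the set of fields in $C_c^\infty([0,T);C^1(\overline\Omega)^d)$ tangent to $\partial\Omega$. Let $\mathcal T$ be the set of nonnegative functions in $C_c^\infty([0,T);C^2(\overline\Omega))$ with zero normal derivative. If a quantity $u$ has prescribed initial value $u_0$, we put
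\[
\langle\partial_tu,\zeta\rangle=-\iint u\,\partial_t\zeta-\int u_0\,\zeta(0),\qquad
\langle D_tu,\zeta\rangle=\langle\partial_tu,\zeta\rangle-\iint u\,\ve\cdot\nabla\zeta .
\]

\item \textbf{Classical facts.} We use Korn's inequality $\|\ve\|_{H^1}\le C(\|\ve\|_2+\|D\ve\|_2)$, and the Sobolev--Poincar\'e inequality $\|u-m\|_6\le C\|\nabla u\|_2$ for a median $m$ of $u\in H^1$. The inverse Neumann Laplacian $\Delta_N^{-1}$ is bounded from mean-free $L^r$ to $W^{2,r}$ for $1<r<\infty$; we put $\mathcal B=\nabla\Delta_N^{-1}$. For $\ph\in H^2_N$ and $\xe$ tangent to $\partial\Omega$, integration by parts gives
\begin{equation}\label{korteweg}
\int\Delta\ph\,\nabla\ph\cdot\xe=\int\Big(\frac12|\nabla\ph|^2\Id-\nabla\ph\otimes\nabla\ph\Big):\nabla\xe .
\end{equation}

\item \textbf{Interfaces.} Let $\psi(s)=\int_{-1}^s\sqrt{2W}$ and $\sigma=\psi(1)$. For sets $A(t)$ of finite perimeter in $\Omega$, let $\chi=\chi_{A(t)}$, let $\n$ be the inner normal, and let $\mu=\sigma|\nabla\chi(t)|\dd t$. For $u\in H^1(\Omega)$, $\mathcal H^{d-1}$-almost every point is a Lebesgue point \cite[Theorem 3.78]{AFP}, and values of $u$ on $\partial^*A(t)$ are Lebesgue values. If $u$ is also bounded, mollification and dominated convergence give
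\begin{equation}\label{gauss}
-\int\chi\dv(u\xe)=\int u\,\xe\cdot\n\dd|\nabla\chi|,\qquad\xe\in C_c^1(\Omega)^d .
\end{equation}
\end{enumerate}

\section{Main results}\label{sec:main}

\subsection{Assumptions on the coefficients}
The following assumptions hold throughout. They are implied by those of \cite[Theorem 4.5]{AMP}.
\begin{itemize}[leftmargin=*]
\item $Q(s)=s^{1+\alpha}/(1+\alpha)$ and $\kappa(s)=\kappa_1+\kappa_2s^\beta$, with $\frac12<\alpha\le1$, $\beta\ge2$ and $\kappa_1,\kappa_2>0$.
\item $\nu$ is continuous, and $0<\nu_1\le\nu\le\nu_2$.
\item $\ell\in C^1([0,\infty))$ is concave, $\ell(0)=0$, $\ell\le L$, and $\ell'(s)\ge c(1+s^2)^{-1}$ for some $c>0$.
\end{itemize}
Then $\ell(s)$ is comparable to $\min\{s,1\}$. Hence, for $s>0$,
\begin{equation}\label{coef}
\begin{gathered}
\ell^2\le CQ,\qquad \frac{\ell'\kappa}{\ell^2}\ge c\,(s^{-2}+1+s^{\beta-2}),\qquad \Lambda\le C(s^\alpha+s^{1+\alpha}),\\
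Q'+\Lambda'\le C(s^{-1}+s^\alpha),\qquad K+|h|\le C(1+|\log s|+s^{\beta+1}).
\end{gathered}
\end{equation}
We set $c_\eps=\sup\ell^2/(4\eps Q)$, and we let $M_\eps>1$ be the solution of $W'(M_\eps)=\eps L$.

\subsection{Existence of global-in-time weak solutions}

\begin{defi}[Weak solution]\label{def:weak}
A weak solution on $(0,T)$ with data $(\ve_0,\ph_0,\theta_0)$ consists of
\begin{gather*}
\ve\in W^{1,4/3}\Vs'\cap L^\infty\Hs\cap L^2\Vs,\qquad p\in L^{5/3}(\Omega_T),\\
\ph\in W^{1,5/3}L^{5/3}\cap L^\infty H^1\cap L^2H^2_N,\qquad \theta\in L^\infty L^{1+\alpha}\cap L^\beta L^{3\beta}\cap L^2H^1,
\end{gather*}
such that $\theta>0$ a.e., $h(\theta)\in L^1(\Omega_T)$, $\ph(0)=\ph_0$, equation \eqref{AC} holds a.e., and
\begin{align}
\langle\partial_t\ve,\xe\rangle+\iint(\St-\ve\otimes\ve-\eps\nabla\ph\otimes\nabla\ph):\nabla\xe&=\iint p\dv\xe&&\text{for }\xe\in\mathcal X,\label{wmom}\\
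\int E(t)&\le\int E_0&&\text{for a.e. }t,\label{wen}\\
\langle D_t(\Lambda(\theta)+\ph),\zeta\rangle-\iint h(\theta)\Delta\zeta&\ge\iint\mathcal P\zeta&&\text{for }\zeta\in\mathcal T.\label{went}
\end{align}
Here $E_0$ is the energy density of the data.
\end{defi}

Taking $\zeta=\zeta(t)$ in \eqref{went}, we see that every weak solution satisfies
\begin{equation}\label{gent}
\int(\Lambda(\theta)+\ph)(t)\ge\int(\Lambda(\theta_0)+\ph_0)+\int_0^t\!\!\int\mathcal P\qquad\text{for a.e. }t .
\end{equation}

\begin{teor}[Global existence]\label{thm:ex}
Let $\eps>0$, $\ve_0\in\Hs$, $\ph_0\in H^1(\Omega)$ with $|\ph_0|\le1$, and $0\le\theta_0\in L^{1+\alpha}(\Omega)$ with $\theta_0\not\equiv0$. There is $(\ve,p,\ph,\theta)$, defined on $\Omega\times(0,\infty)$, which for every $T>0$ is a weak solution with the following properties.
\begin{enumerate}[label=\textnormal{\arabic*)},leftmargin=*]
\item $-1\le\ph\le M_\eps$ a.e.
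\item $\theta>0$ a.e., and $Q(\theta(x,t))\ge e^{-c_\eps t}\essinf_\Omega Q(\theta_0)$ a.e.
\item With $\mathbf F$ as in \eqref{flux}, the localized total energy inequality holds:
\begin{equation}\label{locen}
\langle\partial_tE,\zeta\rangle\le\iint\big(\mathbf F\cdot\nabla\zeta+K(\theta)\Delta\zeta\big)\qquad\text{for }\zeta\in\mathcal T .
\end{equation}
\end{enumerate}
\end{teor}

\begin{osse}
With the corrections of Remark~\ref{rem:misprints}, this contains Theorem~4.5, Corollary~4.7 and Lemma~4.9 of \cite{AMP}. Indeed, $\eps<W'(1+\tau)/L$ is the same as $M_\eps<1+\tau$. The definition in \cite{AMP} asks for \eqref{gent}, without $\mathcal P$, at every time; this is achieved by setting $\theta$ equal to a large constant on the exceptional null set of times. Three restrictions made there are not needed: that $\Lambda(\theta_0)$ have mean greater than $2$, that $\eps$ be small for positivity, and that $\alpha<1$ for separation from zero.
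\end{osse}

\subsection{$BV$ solutions of the sharp interface problem}

\begin{defi}[$BV$ solution]\label{def:BV}
A $BV$ solution with data $(\chi_0,\ve_0,\theta_0)$ consists of $\chi\in L^\infty_{w*}BV(\Omega;\{0,1\})$, $\ve\in L^\infty\Hs\cap L^2\Vs\cap W^{1,2}(H^3)'$, a temperature $\theta\in L^\infty L^{1+\alpha}\cap L^2H^1$ that is positive a.e.\ and $\mu$-a.e., and a normal velocity $V\in L^2(\mu)$, such that
\begin{gather}
\langle\partial_t\ve,\xe\rangle+\iint(\St-\ve\otimes\ve):\nabla\xe+\int(\Id-\n\otimes\n):\nabla\xe\dd\mu=0,\label{B1}\\
\sigma\langle D_t\chi,\eta\rangle=-\int V\eta\dd\mu,\label{B2}\\
\int V\,\n\cdot\Psi\dd\mu=-\int(\Id-\n\otimes\n):\nabla\Psi\dd\mu+2\iint\chi\dv(\ell(\theta)\Psi),\label{B3}\\
\sigma|\nabla\chi(t)|(\Omega)+\int\Big(\frac12|\ve|^2+Q(\theta)\Big)(t)\le\sigma|\nabla\chi_0|(\Omega)+\int\Big(\frac12|\ve_0|^2+Q(\theta_0)\Big),\label{B4}\\
\begin{split}
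&\langle D_t(\Lambda(\theta)+2\chi),\zeta\rangle-\iint h(\theta)\Delta\zeta\\
&\qquad\ge\iint\Big(\frac{\ell'\kappa}{\ell^2}(\theta)|\nabla\theta|^2+\frac{2\nu(\theta)|D\ve|^2}{\ell(\theta)}\Big)\zeta+\int\frac{V^2}{\ell(\theta)}\zeta\dd\mu .
\end{split}\label{B5}
\end{gather}
These are required for all solenoidal $\xe\in\mathcal X$, all $\eta\in C^1_c(\overline\Omega\times[0,T))$, all $\Psi\in C^1(\overline{\Omega_T})^d$ tangent to $\partial\Omega$, a.e.\ $t$, and all $\zeta\in\mathcal T$.
\end{defi}

\begin{teor}[Sharp interface limit]\label{thm:sharp}
Fix $T>0$, and let $\ve_0$, $\theta_0$ and $\ph_{\eps,0}$ be as in Theorem~\ref{thm:ex}, with $\int\Lambda(\theta_0)>2|\Omega|$. Write $I_\eps[\ph]=\int(\frac\eps2|\nabla\ph|^2+\frac1\eps W(\ph))$. Suppose that $\psi(\ph_{\eps,0})\to\sigma\chi_0$ in $L^1(\Omega)$ and $I_\eps[\ph_{\eps,0}]\to\sigma|\nabla\chi_0|(\Omega)<\infty$ as $\eps\to0$. Let $(\ve_\eps,p_\eps,\ph_\eps,\theta_\eps)$ be any weak solutions with these data and $-1\le\ph_\eps\le M_\eps$. Then, along a subsequence,
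\[
\psi(\ph_\eps)\to\sigma\chi\ \text{ and }\ Q(\theta_\eps)\to Q(\theta)\ \text{ in }L^1(\Omega_T),\qquad\ve_\eps\to\ve\ \text{ in }L^2(\Omega_T),
\]
where $\theta>0$ a.e.\ and $\chi\in L^\infty_{w*}BV(\Omega;\{0,1\})\cap W^{1,2}(W^{1,r})'$ for all $r>d$. If in addition
\begin{equation}\label{econv}
\int_0^TI_\eps[\ph_\eps(t)]\dd t\to\mu(\Omega_T),
\end{equation}
then $(\chi,\ve,\theta)$, with a suitable $V$, is a $BV$ solution.
\end{teor}

\begin{osse}\label{rem:BV}
Definition~\ref{def:BV} corrects \cite[Definition 4.10]{AMP} by the factor $2$, which comes from $\ph_\eps\to2\chi-1$, and by the sign in \eqref{B2} that belongs to the inner normal. The versions of \eqref{B2}--\eqref{B3} on subintervals $(0,T')$ follow by cutting off in time. The unspecified measure $\mu_\ell$ of \cite{AMP} is here $V^2\mu/\ell(\theta)$, and the hypothesis $\limsup\iint Q(\theta_\eps)\le\iint Q(\theta)$ made there is dropped.

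On the other hand, \cite[Theorem 4.12]{AMP} also asserts $\chi\in W^{1,2}(H^1)'$, which we do not prove. The argument there addresses only an $L^1$ bound in time and uses $L^1\hookrightarrow(H^1)'$, which fails for $d\ge2$. This property is not part of the notion of $BV$ solution. As in the proof in \cite{AMP}, the sets $A(t)$ are obtained as sets of finite perimeter and are not shown to be open.
\end{osse}

\section{Global-in-time existence of weak solutions}\label{sec:ex}

We begin with a lemma on temperatures, which will also serve in Section~\ref{sec:sharp}. We then solve a time-discrete problem, derive its two balance laws, and let the time step tend to zero.

\subsection{An intermediate result}

\begin{lemm}\label{lem:temp}
Let $\theta_j\in L^2H^1$ be positive a.e., and suppose that, uniformly in $j$,
\begin{equation}\label{temphyp}
0<c\le\int Q(\theta_j(t))\le C\quad\text{for a.e. }t,\qquad\iint\frac{\ell'\kappa}{\ell^2}(\theta_j)|\nabla\theta_j|^2\le C .
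\end{equation}
Then
\begin{itemize}[leftmargin=*]
\item $\theta_j$ is bounded in $L^2H^1\cap L^\beta L^{3\beta}$, and $\log\theta_j$ in $L^{4/3}H^1$;
\item $Q(\theta_j)$ and $\Lambda(\theta_j)$ are bounded in $L^{5/3}(\Omega_T)\cap L^1W^{1,1}$;
\item $K(\theta_j)$ and $h(\theta_j)$ are bounded in $L^r(\Omega_T)$ for some $r>1$.
\end{itemize}
If moreover $\theta_j\to\theta$ a.e., then $\theta>0$ a.e.\ and $\log\theta\in L^{4/3}H^1$. In that case $(Q,\Lambda)(\theta_j)\to(Q,\Lambda)(\theta)$ in $L^{3/2}(\Omega_T)$, and $(K,h)(\theta_j)\to(K,h)(\theta)$ in $L^1(\Omega_T)$.
\end{lemm}

\begin{proof}
We drop the index $j$. By \eqref{coef}, the gradients of $\log\theta$, $\theta$ and $\theta^{\beta/2}$ are bounded in $L^2(\Omega_T)$. Let $m(t)>0$ be the smallest median of $\theta(t)$; Chebyshev's inequality gives $m\le C$. Increasing functions preserve medians, so (N4) gives
\[
\|F(\theta)-F(m)\|_6\le C\|F'(\theta)\nabla\theta\|_2\qquad\text{for }F(s)=\log s,\ s,\ s^{\beta/2}.
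\]
(Apply it first to $\theta$ truncated to $[1/N,N]$, and use Fatou's lemma.) Thus $\theta$ is bounded in $L^2H^1\cap L^\beta L^{3\beta}$.

Put $\gamma=\beta+\frac23(1+\alpha)$. H\"older's inequality $\int\theta^\gamma\le\|\theta^\beta\|_3\|\theta^{1+\alpha}\|_1^{2/3}$ bounds $\theta$ in $L^\gamma(\Omega_T)$. Note that $\gamma>\beta+1$ and $\gamma\ge\frac53(1+\alpha)$.

Since $Q(s)\log s$ is bounded from below,
\begin{equation}\label{logtrick}
\begin{split}
\log m\int Q(\theta)&=\int Q(\theta)\log\theta-\int Q(\theta)(\log\theta-\log m)\\
&\ge-C-C\|Q(\theta)\|_{6/5}\|\nabla\log\theta\|_2 .
\end{split}
\end{equation}
Here $\|Q(\theta)\|_{6/5}\le\|Q(\theta)\|_1^{3/4}\|Q(\theta)\|_3^{1/4}\le C(1+\|\theta\|_6)^{1/2}$ is bounded in $L^4(0,T)$. As $\int Q(\theta)\ge c$ and $m\le C$, it follows that $\log m$ is bounded in $L^{4/3}(0,T)$. Hence $\log\theta$ is bounded in $L^{4/3}H^1$.

The remaining bounds follow from \eqref{coef}; for the gradients of $Q(\theta)$ and $\Lambda(\theta)$, use that $\theta^\alpha$ is bounded in $L^\infty L^2$. The statements about the limit follow from Fatou's lemma for $|\log\theta_j|$, weak compactness, and Vitali's theorem.
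\end{proof}

\subsection{The approximation scheme}

Fix $\eps>0$ and a time step $\delta\in(0,1)$. Put
\[
G(s)=W'\big(\min\{\max\{s,-1\},M_\eps\}\big),\qquad [z]=z\,\mathbf 1_{\{|z|\le1/\delta\}},
\]
where $z$ is a number or a matrix. Then $|[z]|\le|z|$ and $|z-[z]|\le\delta|z|^2$.

By density, choose $\ve^0\in\Vs$ and $\ph^0\in H^2$ with $\delta\|\ve^0\|_{H^1}^2+\delta\|\ph^0\|_{H^2}^2\le1$, such that $\ve^0\to\ve_0$ in $L^2$ and $\ph^0\to\ph_0$ in $H^1$ as $\delta\to0$. Let $\theta^0=\min\{\max\{\theta_0,\delta\},1/\delta\}$.

We write $\un u$ for the value of $u$ at the previous step, and $\partial_\delta u=(u-\un u)/\delta$. Let $\un\ve\in\Vs$, $\un\ph\in H^2$, and let $\un\theta$ lie between two positive constants. We seek $\ve\in\Vs$, a mean-free $\pi\in L^2$, $\ph\in H^2_N$, and $\theta\in H^1$ between two positive constants, such that
\begin{gather}
w:=\partial_\delta\ph+\ve\cdot\nabla\un\ph=\Delta\ph+g/\eps,\label{S1}\\
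\int\Big(\partial_\delta\ve\cdot\xe+(\St-\ve\otimes\un\ve):\nabla\xe+\eps\Delta\ph\,\nabla\un\ph\cdot\xe\Big)=\int\pi\dv\xe,\label{S2}\\
\int\Big((\partial_\delta q+\ve\cdot\nabla q)\zeta+\kappa(\theta)\nabla\theta\cdot\nabla\zeta\Big)=\int f(\theta)\zeta,\label{S3}
\end{gather}
for all $\xe\in H^1(\Omega)^d$ tangent to $\partial\Omega$ and all $\zeta\in H^1(\Omega)$. Here $q=Q(\theta)$, $\St=2\nu(\un\theta)D\ve$, $(\ve\otimes\un\ve):\nabla\xe=\ve\cdot(\un\ve\cdot\nabla)\xe$, and
\[
g=\ell(\un\theta)-G(\un\ph)/\eps,\qquad f(s)=2\nu(\un\theta)|[D\ve]|^2+\eps[w]^2-\ell(s)[w].
\]
The function $g$ is bounded independently of $\delta$. Completing the square gives
\begin{equation}\label{square}
-c_\eps Q(s)\le f(s)\le C_\delta\qquad\text{for all }s>0 .
\end{equation}

\subsubsection{Solution of \eqref{S1}--\eqref{S2}}
Let $R=(I-\delta\Delta_N)^{-1}$. It is self-adjoint on $L^2$, and $0\le R\le I$. Equation \eqref{S1} says that $\ph=R(\un\ph+\delta g/\eps-\delta\ve\cdot\nabla\un\ph)$. Therefore
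\[
\Delta\ph=(I-R)(\ve\cdot\nabla\un\ph)+\Delta R(\un\ph+\delta g/\eps),
\]
and the last term is a known $L^2$ function. For $\xe\in\Vs$, \eqref{S2} thus becomes a linear problem for $\ve$ with the bilinear form
\[
\int\Big(\frac1\delta\ve\cdot\xe+2\nu(\un\theta)D\ve:D\xe-(\ve\otimes\un\ve):\nabla\xe+\eps\,(\xe\cdot\nabla\un\ph)\,(I-R)(\ve\cdot\nabla\un\ph)\Big).
\]
The form is bounded on $\Vs$ because $\un\ve,\nabla\un\ph\in L^3$. For $\xe=\ve$ the third term integrates to zero and the fourth to a nonnegative number, so the form is coercive by Korn's inequality. The Lax--Milgram lemma gives $\ve$, and hence $\ph$.

Let $\mathcal L(\xe)$ be the left side of \eqref{S2}, and define $\pi$ by $\int\pi r=\mathcal L(\mathcal Br)$ for mean-free $r\in L^2$. Since $\xe-\mathcal B\dv\xe\in\Vs$, equation \eqref{S2} holds for all admissible $\xe$.

\subsubsection{Solution of \eqref{S3}}
Put $q_*=(1+c_\eps\delta)^{-1}\essinf\un q$ and $q^*=\esssup\un q+\delta C_\delta$. For $u\in L^2$ let $\vartheta=Q^{-1}(\min\{\max\{u,q_*\},q^*\})$. By the Lax--Milgram lemma there is a unique $q\in H^1$ with
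\[
\int\Big((q+\delta\ve\cdot\nabla q)\zeta+\delta\kappa(\vartheta)\vartheta^{-\alpha}\nabla q\cdot\nabla\zeta\Big)=\int(\un q+\delta f(\vartheta))\zeta\qquad\text{for all }\zeta\in H^1 .
\]
Its $H^1$ norm is bounded independently of $u$. So the map $u\mapsto q$ has precompact range in $L^2$, and it is continuous by dominated convergence and uniqueness. Schauder's theorem gives a fixed point $u=q$.

By \eqref{square}, $\un q+\delta f(\vartheta)$ is at most $q^*$ everywhere. It is at least $q_*$ on $\{q<q_*\}$, where $Q(\vartheta)=q_*$. Testing with $(q-q^*)_+$ and $(q_*-q)_+$ gives $q_*\le q\le q^*$. Hence $\theta=\vartheta$ solves \eqref{S3}. Taking also $\zeta=1$ and using \eqref{square}, we have
\begin{equation}\label{lower}
(1+c_\eps\delta)\essinf q\ge\essinf\un q,\qquad(1+c_\eps\delta)\int q\ge\int\un q .
\end{equation}

\subsubsection{Discrete energy and entropy inequalities}
Let $0\le\zeta\in C^2(\overline\Omega)$ have zero normal derivative. By \eqref{S1},
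\[
\eps\Delta\ph\,\nabla\un\ph\cdot\ve=\eps\Delta\ph\,(w-\partial_\delta\ph)=\eps w^2-gw-\eps\Delta\ph\,\partial_\delta\ph .
\]
Take $\xe=\zeta\ve$ in \eqref{S2}, insert this identity, and integrate its last term by parts. Use $\mathbf u\cdot\partial_\delta\mathbf u\ge\frac12\partial_\delta|\mathbf u|^2$ for $\mathbf u=\ve$ and $\mathbf u=\nabla\ph$. With $k=\frac12|\ve|^2+\frac\eps2|\nabla\ph|^2$ we find
\begin{equation}\label{dmech}
\begin{gathered}
\int\big(\partial_\delta k+2\nu(\un\theta)|D\ve|^2+\eps w^2-gw\big)\zeta\le\int\mathbf J\cdot\nabla\zeta,\\
\mathbf J=\tfrac12|\ve|^2\un\ve+\pi\ve-\St\ve-\eps\,\partial_\delta\ph\,\nabla\ph .
\end{gathered}
\end{equation}
Adding \eqref{S3} and using $|[z]|\le|z|$ gives
\begin{equation}\label{den}
\int\partial_\delta(k+q)\,\zeta\le\int\Big((\mathbf J+q\ve)\cdot\nabla\zeta+K(\theta)\Delta\zeta+\big(gw-\ell(\theta)[w]\big)\zeta\Big).
\end{equation}

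Next, test \eqref{S3} with $\zeta/\ell(\theta)\in H^1$. Since $\ell$ is increasing, $\partial_\delta\Lambda(\theta)\ge\partial_\delta q/\ell(\theta)$. Therefore
\begin{equation}\label{dent}
\begin{gathered}
\int\Big(\big(\partial_\delta\Lambda(\theta)+[w]\big)\zeta-\Lambda(\theta)\ve\cdot\nabla\zeta-h(\theta)\Delta\zeta\Big)\ge\int\mathcal P_\delta\,\zeta,\\
\mathcal P_\delta=\frac{\ell'\kappa}{\ell^2}(\theta)|\nabla\theta|^2+\frac{2\nu(\un\theta)|[D\ve]|^2+\eps[w]^2}{\ell(\theta)} .
\end{gathered}
\end{equation}

\subsection{Limit as $\delta\to0$}

We regard the discrete solution as a step function of time, equal to the $i$-th iterate on $((i-1)\delta,i\delta]$. Then $\un u(t)=u(t-\delta)$. The bounds below hold for every $T$, uniformly in $\delta$.

\subsubsection{Estimates}
Take $\zeta=1$ in \eqref{dmech}, use $gw\le\frac\eps2w^2+C$, and sum over the steps. This bounds $k$ in $L^\infty L^1$, and $D\ve$ and $w$ in $L^2(\Omega_T)$. By \eqref{S1}, $\Delta\ph$ is then bounded in $L^2(\Omega_T)$, and $\partial_\delta\int\ph=\int g/\eps$ is bounded. By (N4) and the choice of $\ve^0$ and $\ph^0$,
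\[
\ve,\ \un\ve,\ \ph,\ \nabla\ph,\ \nabla\un\ph\quad\text{are bounded in }\mathcal E .
\]
By (N2), $\ve\otimes\un\ve$ and $\ve\cdot\nabla\un\ph$ are bounded in $L^{4/3}L^2$, and $\Delta\ph\nabla\un\ph$ is bounded in $L^{4/3}L^{6/5}$. Now use \eqref{S2}, once with $\xe\in\Vs$ and once with $\xe=\mathcal B\pi$, which is orthogonal to $\partial_\delta\ve$. Together with \eqref{S1}, this gives
\begin{equation}\label{dtbounds}
\|\partial_\delta\ve\|_{L^{4/3}\Vs'}+\|\pi\|_{L^{4/3}L^2}+\|\partial_\delta\ph\|_{L^{4/3}L^2}\le C .
\end{equation}

The source $f(\theta)$ is bounded in $L^1(\Omega_T)$. So \eqref{S3} with $\zeta=1$, and \eqref{lower}, give
\[
0<e^{-c_\eps(T+1)}\int Q(\min\{\theta_0,1\})\le\int q(t)\le C\qquad\text{for }t\le T .
\]
Then \eqref{dent} with $\zeta=1$, and \eqref{coef}, give $\iint\mathcal P_\delta\le C$. Thus Lemma~\ref{lem:temp} applies.

\subsubsection{Convergence properties}
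From now on discrete quantities carry the index $\delta$. For $\zeta\in C_c^\infty(\Omega)$, the function
\[
\int\partial_\delta q_\delta\,\zeta=\int\big(q_\delta\ve_\delta\cdot\nabla\zeta+K(\theta_\delta)\Delta\zeta+f(\theta_\delta)\zeta\big)
\]
is bounded in $L^1(0,T)$ for every $T$. So the step function $t\mapsto\int q_\delta\zeta$ is bounded in $BV(0,T)$. By \eqref{dtbounds} the same holds for $\ph_\delta$, and for $\ve_\delta$ with solenoidal $\zeta$. Lemma~\ref{lem:comp} and a diagonal argument in $T$ give a subsequence along which
\[
\ve_\delta\to\ve\text{ in }L^2(\Omega_T),\qquad\ph_\delta\to\ph\text{ in }L^2H^1,\qquad q_\delta\to Q(\theta)\text{ in }L^1(\Omega_T).
\]
By continuity of translations, $\un\ve_\delta,\un\ph_\delta,\un q_\delta$ have the same limits. We may assume that all six sequences converge a.e., and the conclusions of (N2) and Lemma~\ref{lem:temp} apply. In particular $\theta>0$ a.e. The lower bound in 2) of Theorem~\ref{thm:ex} follows by iterating \eqref{lower}.

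If step functions $u_\delta$ converge to $u$ in $L^1(\Omega_T)$ and their initial values converge to $u_0$ in $L^1(\Omega)$, summation by parts gives
\begin{equation}\label{sbp}
\iint\partial_\delta u_\delta\,\zeta\to\langle\partial_tu,\zeta\rangle\qquad\text{for }\zeta\in C^1_c(\overline\Omega\times[0,T)).
\end{equation}
This applies to $\ve_\delta$, $\ph_\delta$, $k_\delta$, $q_\delta$ and $\Lambda(\theta_\delta)$. With \eqref{dtbounds} it yields $\partial_t\ve\in L^{4/3}\Vs'$ and $\ph(0)=\ph_0$. Along a further subsequence,
\begin{gather*}
\partial_\delta\ph_\delta\wto\partial_t\ph,\qquad\pi_\delta\wto\pi\qquad\text{in }L^{4/3}L^2,\\
w_\delta,\,[w_\delta]\wto D_t\ph,\qquad[D\ve_\delta]\wto D\ve,\qquad\St_\delta\wto\St,\qquad\Delta\ph_\delta\wto\Delta\ph,\qquad\nabla\theta_\delta\wto\nabla\theta\qquad\text{in }L^2(\Omega_T).
\end{gather*}
For the truncated quantities we used $|z-[z]|\le\delta|z|^2$. By (N2), $\partial_t\ph=D_t\ph-\ve\cdot\nabla\ph\in L^{5/3}(\Omega_T)$. So $\ve,\ph,\theta$ have the regularity required in Definition~\ref{def:weak}.

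\subsubsection{The Allen--Cahn equation and the bounds for $\ph$}
The limit of \eqref{S1} is
\[
D_t\ph-\Delta\ph=\eps^{-1}\big(\ell(\theta)-G(\ph)/\eps\big).
\]
The right side is nonpositive where $\ph\ge M_\eps$, since $G(\ph)=\eps L$ there. It is nonnegative where $\ph\le-1$, since $G(\ph)=0$ there. Testing with $(\ph-M_\eps)_+$ and $(-1-\ph)_+$ shows that the $L^2$ norms of these two functions do not increase. Both vanish initially, which proves 1). Hence $G(\ph)=W'(\ph)$, and \eqref{AC} holds. Since $\ph\in W^{1,1}(\Omega_T)$ is bounded, the chain rule gives
\begin{equation}\label{chain}
\iint F'(\ph)D_t\ph\,\zeta=\langle D_tF(\ph),\zeta\rangle\qquad\text{for }F\in C^1(\mathbb R),\ \zeta\in C^1_c(\overline\Omega\times[0,T)).
\end{equation}

\subsubsection{Balance of momentum}
Each nonlinear term in \eqref{S2} is the product of a weakly and a strongly convergent sequence in $L^2(\Omega_T)$. Passing to the limit and using \eqref{korteweg}, we obtain \eqref{wmom} with
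\[
p=\pi-\frac\eps2|\nabla\ph|^2 .
\]
The mean of $p(t)$ is bounded. Let $r$ be smooth, mean-free in space and compactly supported in time. Taking $\xe=\mathcal Br$ in \eqref{wmom} and using (N2) and (N4) gives
\[
\iint p\,r=\iint(\St-\ve\otimes\ve-\eps\nabla\ph\otimes\nabla\ph):\nabla\mathcal Br\le C\|r\|_{L^{5/2}(\Omega_T)} .
\]
Hence $p\in L^{5/3}(\Omega_T)$.

\subsubsection{Total energy inequality}
Integrate \eqref{den} in time, with $\zeta\in\mathcal T$. The flux $\mathbf J_\delta+q_\delta\ve_\delta$ converges weakly in $L^1(\Omega_T)$, because
\begin{itemize}[leftmargin=*]
\item $|\ve_\delta|^2$ and $q_\delta$ converge in $L^{3/2}(\Omega_T)$, while $\un\ve_\delta$ and $\ve_\delta$ converge in $L^3(\Omega_T)$;
\item $\pi_\delta$, $\St_\delta$ and $\partial_\delta\ph_\delta$ converge weakly in $L^{4/3}L^2$, while $\ve_\delta$ and $\nabla\ph_\delta$ converge in $L^4L^2$.
\end{itemize}
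By the definition of $p$, its limit is $\mathbf F-W(\ph)\ve/\eps$. Moreover $K(\theta_\delta)\to K(\theta)$ in $L^1(\Omega_T)$, and
\[
g_\delta w_\delta-\ell(\theta_\delta)[w_\delta]\wto-W'(\ph)D_t\ph/\eps\qquad\text{in }L^2(\Omega_T).
\]
Now \eqref{sbp}, and \eqref{chain} with $F=W$, give \eqref{locen}. The choice $\zeta=\zeta(t)$ gives \eqref{wen}.

\subsubsection{Entropy production inequality}
Integrate \eqref{dent} in time, with $\zeta\in\mathcal T$. The left side converges to that of \eqref{went}, by Lemma~\ref{lem:temp}, \eqref{sbp}, and \eqref{chain} with $F(s)=s$. Lemma~\ref{lem:lsc}, applied to each of the three terms, gives $\liminf\iint\mathcal P_\delta\zeta\ge\iint\mathcal P\zeta$. This proves \eqref{went}, and with it Theorem~\ref{thm:ex}. \qed

\section{Sharp interface limit}\label{sec:sharp}

We work in the setting of Theorem~\ref{thm:sharp}, and abbreviate
\[
\psi_\eps=\psi(\ph_\eps),\qquad\ba=\sqrt\eps\,\nabla\ph_\eps,\qquad b=\sqrt{2W(\ph_\eps)/\eps},\qquad z=\sqrt\eps\,D_t\ph_\eps,
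\]
where $D_t$ refers to $\ve_\eps$. Then
\[
I_\eps[\ph_\eps]=\frac12\int(|\ba|^2+b^2),\qquad\nabla\psi_\eps=b\,\ba,\qquad D_t\psi_\eps=bz .
\]

\subsection{Compactness}

By \eqref{wen}, $\ba$, $b$ and $\ve_\eps$ are bounded in $L^\infty L^2$, and $Q(\theta_\eps)$ is bounded in $L^\infty L^1$. By \eqref{gent} and \eqref{coef}, $\iint\mathcal P\le C$. Since $\ell\le L$, this bounds $z$ in $L^2(\Omega_T)$ and $\ve_\eps$ in $\mathcal E$. As $M_\eps\to1$, \eqref{gent} also gives, for small $\eps$ and a.e.\ $t$,
\[
\int\Lambda(\theta_\eps(t))\ge\int\Lambda(\theta_0)-(1+M_\eps)|\Omega|\ge c>0 .
\]
By \eqref{coef} and H\"older's inequality, $\int Q(\theta_\eps(t))$ is then bounded away from zero. So Lemma~\ref{lem:temp} applies.

The functions $\psi_\eps$ are bounded in $L^\infty W^{1,1}$, and $\partial_t\psi_\eps=bz-\dv(\psi_\eps\ve_\eps)$ is bounded in $L^2(W^{1,r})'$ for $r>d$. By \eqref{wmom}, $\partial_t\ve_\eps$ is bounded in $L^2(H^3)'$, because the Leray projection is bounded on $H^3\hookrightarrow C^1(\overline\Omega)$. By Lemma~\ref{lem:comp}, along a subsequence, $\ve_\eps\to\ve$ in $L^2(\Omega_T)$ and a.e., and $\psi_\eps$ converges a.e. Since $\psi$ is a homeomorphism and $W(\ph_\eps)\to0$ in $L^1(\Omega_T)$, there is a characteristic function $\chi$ with
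\[
\ph_\eps\to2\chi-1,\qquad\psi_\eps\to\sigma\chi\qquad\text{boundedly a.e.}
\]

For $0\le\zeta\in C_c^\infty(\Omega)$ and $s_\eps=\Lambda(\theta_\eps)+\ph_\eps$, inequality \eqref{went} shows that
\[
t\mapsto\int s_\eps(t)\zeta-\int_0^t\!\!\int\big(s_\eps\ve_\eps\cdot\nabla\zeta+h(\theta_\eps)\Delta\zeta\big)
\]
is nondecreasing off a null set. By Lemma~\ref{lem:temp} this function is uniformly bounded, and its second term is bounded in $W^{1,1}(0,T)$. So $\int s_\eps\zeta$ is bounded in $BV(0,T)$. Since $\ph_\eps$ converges, $\int\Lambda(\theta_\eps)\zeta$ is precompact in $L^1(0,T)$, and by linearity this holds for all $\zeta\in C_c^\infty(\Omega)$. By Lemma~\ref{lem:comp} we may assume that $\Lambda(\theta_\eps)$, and hence $\theta_\eps$, converges a.e.

All conclusions of Lemma~\ref{lem:temp} now hold for $\theta=\lim\theta_\eps$. Since $\theta(t)$ and $\log\theta(t)$ lie in $H^1$ for a.e.\ $t$, (N5) shows that $\theta>0$ also $\mu$-a.e. Finally, $|\nabla\psi_\eps|\le\frac12(|\ba|^2+b^2)$. So \eqref{wen}, Fatou's lemma and lower semicontinuity of the total variation give \eqref{B4}, and $\chi\in L^\infty_{w*}BV$. This proves the first part of Theorem~\ref{thm:sharp}.

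\subsection{Limits of the interface terms}

\begin{lemm}\label{lem:int}
Assume \eqref{econv}. There is $V\in L^2(\mu)$ such that, along a subsequence and as measures on $\overline{\Omega_T}$,
\[
\ba\otimes\ba\wto\n\otimes\n\,\mu,\qquad b^2\wto\mu,\qquad\ell(\theta_\eps)b^2\wto\ell(\theta)\mu,\qquad bz\wto-V\mu,\qquad z\ba\wto-V\n\,\mu .
\]
\end{lemm}

\begin{proof}
All five sequences are bounded in $L^1(\Omega_T)$, so it suffices to test them with $\eta\in C^1(\overline{\Omega_T})$. Let $\rho>0$. By the definition of total variation there is $\xe\in C_c^1(\Omega_T)^d$ with $|\xe|\le1$ and $2\int(1-\xe\cdot\n)\dd\mu<\rho^2$. In particular $\|\n-\xe\|_{L^2(\mu)}\le\rho$. Expanding the squares shows that
\[
\max\big\{|\ba-b\xe|^2,\ |b-\ba\cdot\xe|^2\big\}\le|\ba|^2+b^2-2\xe\cdot\nabla\psi_\eps .
\]
By \eqref{econv}, the integral of the right side tends to $2\int(1-\xe\cdot\n)\dd\mu<\rho^2$. By the Cauchy--Schwarz inequality, for small $\eps$ each of
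\begin{equation}\label{replace}
\ba\otimes\ba-\xe\otimes\nabla\psi_\eps,\qquad b^2-\xe\cdot\nabla\psi_\eps,\qquad\ell(\theta_\eps)(b^2-\xe\cdot\nabla\psi_\eps),\qquad z\ba-bz\,\xe
\end{equation}
has norm at most $C\rho$ in $L^1(\Omega_T)$.

We have $\xe\otimes\nabla\psi_\eps\wto\xe\otimes\n\,\mu$. Also $\ell(\theta_\eps)\wto\ell(\theta)$ in $L^2H^1$, so \eqref{gauss} gives
\[
\begin{split}
\iint\eta\,\ell(\theta_\eps)\,\xe\cdot\nabla\psi_\eps&=-\iint\psi_\eps\dv(\eta\ell(\theta_\eps)\xe)\\
&\to-\sigma\iint\chi\dv(\eta\ell(\theta)\xe)=\int\eta\,\ell(\theta)\,\xe\cdot\n\dd\mu .
\end{split}
\]
Replacing $\xe$ by $\n$ in these limits costs at most $C\rho\|\eta\|_\infty$. As $\rho$ is arbitrary, the first three claims follow.

Along a subsequence, $bz$ converges to a measure $\lambda$. Since $b^2\wto\mu$ and $z$ is bounded in $L^2(\Omega_T)$, we have $|\int\eta\dd\lambda|\le C\|\eta\|_{L^2(\mu)}$. The Riesz representation theorem gives $\lambda=-V\mu$ with $V\in L^2(\mu)$. Then $bz\,\xe\wto-V\xe\,\mu$, and the last claim follows from \eqref{replace} as before.
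\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

It remains to verify \eqref{B1}, \eqref{B2}, \eqref{B3} and \eqref{B5} under the hypothesis \eqref{econv}.

\subsubsection{Balance of momentum and normal velocity}
For solenoidal $\xe$ we have $\Id:\nabla\xe=0$, so \eqref{wmom} and Lemma~\ref{lem:int} give \eqref{B1}. Equation \eqref{B2} is the limit of $\langle D_t\psi_\eps,\eta\rangle=\iint bz\,\eta$, which is \eqref{chain} with $F=\psi$.

\subsubsection{Motion law}
Multiply \eqref{AC} by $\eps\Psi\cdot\nabla\ph_\eps$ and integrate by parts, using \eqref{korteweg}:
\[
\iint z\,\ba\cdot\Psi=\iint\Big(\frac12(|\ba|^2+b^2)\Id-\ba\otimes\ba\Big):\nabla\Psi-\iint(\ph_\eps+1)\dv(\ell(\theta_\eps)\Psi).
\]
By Lemma~\ref{lem:int}, and since $\ell(\theta_\eps)\wto\ell(\theta)$ in $L^2H^1$, the limit is \eqref{B3}.

\subsubsection{Entropy production inequality}
The left side of \eqref{went} converges to that of \eqref{B5}, by Lemma~\ref{lem:temp} and (N2). Lemma~\ref{lem:lsc} handles the terms of $\mathcal P$ that contain $\nabla\theta_\eps$ and $D\ve_\eps$. For the remaining term, let $\eta\in C(\overline{\Omega_T})$ and use
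\[
\frac{z^2}{\ell(\theta_\eps)}\ge-2\eta\,bz-\eta^2\ell(\theta_\eps)b^2 .
\]
Lemma~\ref{lem:int} gives
\[
\liminf_{\eps\to0}\iint\frac{z^2}{\ell(\theta_\eps)}\zeta\ge\int\big(2\eta V-\eta^2\ell(\theta)\big)\zeta\dd\mu .
\]
By density this holds for all $\eta\in L^2(\mu)$. For $\eta=V/(\ell(\theta)+1/N)$, the right side is at least $\int V^2(\ell(\theta)+1/N)^{-1}\zeta\dd\mu$. Letting $N\to\infty$ proves \eqref{B5}. The same argument with $\zeta=1$ shows that $V^2\mu/\ell(\theta)$ is a finite measure. \qed

\appendix
\section{A compactness lemma and a lower semicontinuity lemma}\label{app}

Both statements are classical. The first is a form of the Aubin--Lions lemma based on Friedrichs' inequality, and the second is a special case of Ioffe's theorem.

\begin{lemm}\label{lem:comp}
Let $(X,Y,s)$ be $(\Vs,\Hs,2)$, $(H^2,H^1,2)$ or $(W^{1,1},L^1,1)$, and let $u_j$ be bounded in $L^sX$. Suppose that the functions $t\mapsto\int u_j\cdot\zeta$ are precompact in $L^s(0,T)$ for every $\zeta\in C_c^\infty(\Omega)$, taken to be a solenoidal field in the first case. (This holds if they are bounded in $BV(0,T)$.) Then $u_j$ is precompact in $L^sY$.
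\end{lemm}

\begin{proof}
Choose countably many such $\zeta_i$ that separate the points of $Y$. For each $\rho>0$ there is $N$ with
\[
\|u\|_Y\le\rho\|u\|_X+N\sum_{i\le N}\Big|\int u\cdot\zeta_i\Big|\qquad\text{for all }u\in X .
\]
Otherwise, counterexamples with $\|u\|_Y=1$ would be bounded in $X$. By Rellich's theorem they would accumulate at a unit vector of $Y$ annihilated by every $\zeta_i$, which is impossible. Now choose a subsequence along which each $\int u_j\cdot\zeta_i$ converges in $L^s(0,T)$. By the inequality, it is Cauchy in $L^sY$.
\end{proof}

\begin{lemm}\label{lem:lsc}
If $0\le\omega_j\to\omega$ a.e.\ and $u_j\wto u$ in $L^2(\Omega_T)$, then $\liminf\iint\omega_j|u_j|^2\ge\iint\omega|u|^2$.
\end{lemm}

\begin{proof}
For each $N$, $\min\{\omega_j,N\}^{1/2}u_j\wto\min\{\omega,N\}^{1/2}u$ in $L^2(\Omega_T)$. Use weak lower semicontinuity of the norm, and let $N\to\infty$.
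\end{proof}

\end{document}
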